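# Supersymmetric localization for gauged sigma models and derived global sections of equivariant elliptic cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every compact Lie group $G$, closed $G$-manifold $M$ and twist $\alpha\in H^4(BG;\mathbb Z)$, we identify the derived global sections of complex analytic equivariant elliptic cohomology with concordance classes of smooth supersymmetric sections on the full space of fields of the $\mathcal N=(0,1)$ gauged sigma model. No holomorphy is imposed. For zero or torsion twist we compute these groups in terms of vector-valued modular forms.

## 1. Introduction

Throughout, $G$ is a compact Lie group, not necessarily connected, $M$ is a closed $G$-manifold, and $\alpha\in H^4(BG;\mathbb Z)$. We write $\mathrm{Ell}^{n+\alpha}_G(M)$ for the derived global sections of $\alpha$-twisted complex analytic equivariant elliptic cohomology (§4). This group is denoted $\mathrm{TMF}^{n+\alpha}_G(M)\otimes\mathbb C$ in [BE1]. As there, no growth condition is imposed at the cusp.

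### Previous results

- For **finite** $G$, Berwick-Evans [BE1, Theorem 1.1] constructs a surjection onto $\mathrm{Ell}^{n+\alpha}_G(M)$ from sections of a line bundle on the finite-dimensional space of *inertia fields*. Holomorphy of the sections is an extra hypothesis. He computes the target for finite groups and notes that it is unknown in general.
- For **compact** $G$, Berwick-Evans and Tripathy [BET1, BET2] give a de Rham model for Grojnowski's sheaf [Gr] and identify it with a sheaf of functions on inertia fields, again with holomorphy imposed. The resulting map from cocycles to derived global sections is not surjective, already for $G=U(1)$ (§7).
- *Supersymmetric localization* asserts that passing from all fields to inertia fields does not change cohomology. It is proved for **trivial** $G$ in [BE2]. The introduction of [BET2] states it without proof in general, and suggests that Spong's double loop space model for tori [Sp] could be adapted to the abelian case.
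- For **trivial** $G$, [BE3] derives holomorphy from supersymmetry and shows that concordance classes surject onto cohomology.

There is also an algebro-geometric loop space model for varieties [BK], which does not concern smooth fields.

### New results

In §2 we define the space $Z_G^{n+\alpha}(M)$ of degree $n$ supersymmetric sections of the Chern–Simons line. They live on the space of *all* fields, with arbitrary connections and arbitrary maps to $M$, and they are only required to be smooth.

**Theorem A.** *For all $G$, $M$, $\alpha$ and $n$ there is an isomorphism, natural in $M$,*
$$Z_G^{n+\alpha}(M)/\text{concordance}\ \xrightarrow{\ \cong\ }\ \mathrm{Ell}_G^{n+\alpha}(M).$$
*Moreover, every global cocycle of the holomorphic de Rham model is the restriction of a supersymmetric section.*

This extends the surjectivity in the elliptic case of [BE1, Theorem 1.1] to all compact Lie groups and all levels. It also determines the kernel, removes the holomorphy hypothesis, and replaces inertia fields by all fields. The main step, Proposition 8, is supersymmetric localization for an arbitrary compact gauge group.

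The second result computes the target. Let $\Gamma=SL_2(\mathbb Z)$ and let $\mathfrak H$ be the upper half plane. For a $\Gamma$-representation $V$, let $\mathrm{MF}_w(V)$ be the space of holomorphic $f:\mathfrak H\to V$ with $f(\gamma\tau)=(c\tau+d)^w\gamma f(\tau)$.

For a closed subgroup $H\subset G$ put $R(H)=\mathrm{Hom}(\mathbb Z^2,H)/H$. Each component $c$ of $R(H)$ is a quotient $T_c^2/W_c$, with $T_c$ a torus and $W_c$ finite (Lemma 9). If $\alpha$ is torsion, the Chern–Simons line is flat, and we let $\ell_c$ be its space of parallel sections over $T_c^2$. For $\alpha=0$ this is $\mathbb C$.

**Theorem B.** *Let $\alpha$ be zero or torsion. There are constructible sheaves $\mathcal C^q$ on $M/G$, on which $\Gamma$ acts through a finite quotient, with stalks*
$$\mathcal C^q_{Gx}\cong\bigoplus_{c\in\pi_0R(G_x)}\Big(\textstyle\bigwedge^q\mathfrak t_{c,\mathbb C}^*\otimes\ell_c\Big)^{W_c},$$
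*and there are isomorphisms of vector spaces*
$$\mathrm{Ell}_G^{n+\alpha}(M)\cong\bigoplus_{p+q\equiv n\ (2)}\mathrm{MF}_{(p-q-n)/2}\big(H^p(M/G;\mathcal C^q)\big).$$

For finite $G$, every twist is torsion and only $q=0$ occurs. One then recovers the computation in [BE1, §3.3].

We describe fields by their components, in Wess–Zumino gauge. We do not claim an equivalence with the superstack of [BET2], or a comparison with the spectrum TMF.

Several ideas are borrowed. Infinite sums of forms and the localizing one-form come from Jones–Petrack [JP]. The use of the gauge group extended by translations follows Rezk [Re]. The relation between gaugino zero modes and $\bar\partial$ is familiar in physics [BEHT].

## 2. Supersymmetric sections

### Fields

Let $\Sigma=\mathbb R^2/\mathbb Z^2$, with coordinates $y_1,y_2$. For $\tau\in\mathfrak H$ put
$$v_\tau=\tau\partial_1+\partial_2,\qquad dz=dy_1-\tau\,dy_2 .$$
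Then $dz(v_\tau)=0$. For $\gamma\in\Gamma$ we have $\gamma_*v_\tau=j\,v_{\gamma\tau}$, where $j=c\tau+d$.

Choose a principal $G$-bundle $P\to\Sigma$ in each isomorphism class. Let $\mathcal A_P$ be its space of smooth connections and $\mathcal S_P$ the space of smooth equivariant maps $P\to M$. The even fields form the Fréchet manifold
$$\mathcal B=\coprod_P\mathfrak H\times\mathcal A_P\times\mathcal S_P .$$

A *symmetry* is a bundle isomorphism $\Phi:P\to P'$ covering a map $y\mapsto\gamma y+t$ with $\gamma\in\Gamma$. It sends $(\tau,A,\phi)$ to $(\gamma\tau,\Phi_*A,\phi\circ\Phi^{-1})$. Let $K_P$ be the group of symmetries of $P$ with $\gamma=1$, and let $\mathcal G_P\subset K_P$ be the gauge group.

Define a subbundle $\mathcal V\subset T_{\mathbb C}\mathcal B$ and a section $s$ of it by
$$\mathcal V_{(\tau,A,\phi)}=\mathbb C\,\partial_{\bar\tau}\ \oplus\ \Omega^0(\Sigma,\mathrm{ad}P)_{\mathbb C}\,dz\ \oplus\ (T_\phi\mathcal S_P)_{\mathbb C},$$
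$$s(\tau,A,\phi)=(0,\ \iota_{v_\tau}F_A,\ \nabla^A_{v_\tau}\phi).$$
Here $\iota_{v_\tau}F_A=-F_{12}\,dz$. Symmetries preserve $\mathcal V$, and $d\Phi(s)=j\cdot s\circ\Phi$. In a chart of $\mathcal S_P$, the bundle $\mathcal V$ is trivialized by commuting vector fields: $\partial_{\bar\tau}$, the fields $\eta\,dz$ with $\eta$ fixed, and the constant vector fields of the chart. So $\mathcal V$ is involutive.

The superspace of fields is $\Pi\mathcal V$. Its odd coordinates are a superpartner of $\bar\tau$, the gaugino $\eta\,dz$, and the fermion $\psi$ of the superfield $\phi+\theta\psi$.

### The twist

The class $\alpha$ determines an invariant symmetric form $\langle\,,\rangle$ on $\mathfrak g$, which vanishes if $\alpha$ is torsion. It also determines the Chern–Simons line $\mathcal L\to\coprod\mathcal A_P$, a Hermitian line bundle with unitary connection $\nabla$. We use the following properties; see [Fr], and [FP, Theorem 1] together with its extension there to automorphism groups.

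1. Bundle isomorphisms covering orientation-preserving diffeomorphisms act on $(\mathcal L,\nabla)$. Up to equivariant isomorphism, $\mathcal L$ is additive in $\alpha$.
2. The curvature is a constant multiple of $(a,a')\mapsto\int_\Sigma\langle a\wedge a'\rangle$.
3. A $G$-invariant vector field $\xi$ on $P$ acts on sections by $\nabla_{\rho(\xi)}+\mu(\xi)$. Here $\rho(\xi)$ is the vector field it generates, and $\mu(\xi)(A)$ is a constant multiple of $\int_\Sigma\langle A(\xi),F_A\rangle$.

We pull $\mathcal L$ back to $\mathcal B$. For finite $G$ we have $H^4(BG;\mathbb Z)=H^3(BG;U(1))$, and $\mathcal L$ is the transgressed line used in [BE1].

### The complex

A *$k$-form* will mean an $\mathcal L$-valued alternating $\mathbb C$-multilinear function of $k$ vectors of $\mathcal V$, jointly smooth in the base point and the vectors. Cartan's formula with $\nabla$ defines an exterior derivative $d_{\mathcal V}$. Since $dz\wedge dz=0$, the curvature vanishes on $\mathcal V$, so $d_{\mathcal V}^2=0$.

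A form $f$ has *weight* $w$ if $\Phi^*f=j^wf$ for all symmetries $\Phi$. The operator $d_{\mathcal V}$ preserves weight, and $\iota_s$ lowers it by one.

Let $\beta$ be a variable of degree $-2$ with $\gamma^*\beta=\beta/j$. Let $C^n$ be the space of possibly infinite sums
$$f=\sum_{k\ge0,\ k\equiv n\ (2)}\beta^{(k-n)/2}f_k,$$
where $f_k$ is a $k$-form of weight $(k-n)/2$. These are the invariant smooth sections of degree $n$ over $\Pi\mathcal V$. The supersymmetry is
$$Q=d_{\mathcal V}-\beta^{-1}\iota_s:\ C^n\to C^{n+1},$$
and we define $Z_G^{n+\alpha}(M)=\ker Q\subset C^n$.

**Lemma 1.** $Q^2=0$.

*Proof.* We must show that $L_s=d_{\mathcal V}\iota_s+\iota_sd_{\mathcal V}$ kills every $K_P$-invariant form $f$. For sections $X_i$ of $\mathcal V$,
$$(L_sf)(X_1,\dots,X_k)=\nabla_s\big(f(X_1,\dots,X_k)\big)-\sum_if(X_1,\dots,[s,X_i],\dots,X_k).$$

An element $\xi\in\mathrm{Lie}(K_P)_{\mathbb C}$ generates the vector field
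$$\rho(\xi)=\big(0,\ \iota_\xi F_A+d_A(A(\xi)),\ d\phi(\xi)\big).$$
For $b=(\tau,A,\phi)$, let $\xi(b)$ be the $A$-horizontal lift of $v_\tau$. Then $s(b)=\rho(\xi(b))(b)$.

The function $\xi$ has zero derivative along $\mathcal V$. Indeed, it is holomorphic in $\tau$, and replacing $A$ by $A+a$ changes it by the vertical field $-a(v_\tau)$.

Fix $b$ and put $\xi_0=\xi(b)$. It follows that at $b$ we have $s=\rho(\xi_0)$ and $[s,X_i]=[\rho(\xi_0),X_i]$. Also $\mu(\xi_0)(A)=0$, because $A(\xi_0)=0$. Hence $(L_sf)(b)$ is the value at $b$ of the infinitesimal action of $\xi_0$ on $f$, which is zero. ∎

The definitions also make sense for $M\times\mathbb R$. Two supersymmetric sections are *concordant* if they are the restrictions to $M\times\{0\}$ and $M\times\{1\}$ of an element of $Z_G^{n+\alpha}(M\times\mathbb R)$.

**Lemma 2.** *Sections $f,f'$ are concordant if and only if $f'-f\in QC^{n-1}$.*

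*Proof.* On fields with target $M\times\mathbb R$, let $t$ be the mean value of the $\mathbb R$-component of $\phi$. If $f'-f=Qg$, then $f+Q(tg)$ is a concordance.

Conversely, restrict a concordance to the fields whose $\mathbb R$-component is a constant $t$. On this submanifold $\mathcal B\times\mathbb R$, the field $s$ has no $\partial_t$-component. Write the restriction as $f(t)+dt\wedge g(t)$. Closedness gives $\partial_tf(t)=Qg(t)$, so $f'-f=Q\int_0^1g(t)\,dt$. ∎

We will use the following observation twice.

**Lemma 3.** *Let $J$ be a complex that is a product over form degrees $k\ge0$. Suppose its differential is $Q=d-\beta^{-1}\iota$, where $d$ raises and $\iota$ lowers the form degree by one. If $\iota$ is exact on $J$, including in form degree zero, then $J$ is acyclic.*

*Proof.* Let $Qf=0$, and let $f^{(k)}$ be the term of lowest form degree. Then $\iota f^{(k)}=0$, so $f^{(k)}=\beta^{-1}\iota g$ with $g$ of form degree $k+1$. The cocycle $f+Qg$ starts in form degree greater than $k$. Iterate. The corrections have increasing form degree, so their sum lies in $J$. ∎

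## 3. Fields near a vacuum

A *vacuum* is a zero of $s$. Since $\tau$ is not real, this means $F_A=0$ and $\nabla^A\phi=0$. Holonomy gives the standard homeomorphism from the space of gauge classes of vacua to $\mathfrak H\times\Lambda$, where
$$\Lambda=\{(h,x)\in\mathrm{Hom}(\mathbb Z^2,G)\times M:\ x\in M^h\}/G .$$
The space $\Lambda$ is compact and finite-dimensional.

Let $A$ be flat with holonomy $h$. In a parallel trivialization over $\mathbb R^2$, fields become functions that are periodic up to $h$. The stabilizer $Z_A\subset\mathcal G_P$ of $A$ is the centralizer of $h$. Its Lie algebra $\mathfrak z_A$ consists of the parallel sections of $\mathrm{ad}P$. The parallel elements of $\mathcal S_P$ form a manifold $M^A\cong M^h$.

The stabilizer $K_A\subset K_P$ is generated by $Z_A$ and the horizontal lifts of translations. It is compact, and $K_P=\mathcal G_PK_A$.

The *zero modes* at $A$ form the finite-dimensional manifold
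$$N_A=\{(\tau,\ A+a_1dy_1+a_2dy_2,\ x):\ \tau\in\mathfrak H,\ a_i\in\mathfrak z_A,\ x\in M^A\}\subset\mathcal B .$$
The coordinate $\zeta=\tau a_1+a_2$ identifies $N_A$ with $\mathfrak H\times\mathfrak z_{A,\mathbb C}\times M^A$, and
$$\mathcal V\cap T_{\mathbb C}N_A=T^{0,1}(\mathfrak H\times\mathfrak z_{A,\mathbb C})\oplus T_{\mathbb C}M^A .$$
Forms on $N_A$ will mean forms on this bundle. In particular, $\mathcal L$ is a holomorphic line bundle on $\mathfrak H\times\mathfrak z_{A,\mathbb C}$.

The field $s$ is tangent to $N_A$, with $M^A$-component the fundamental vector field $\zeta_M$. So restriction to $N_A$ commutes with $Q$.

The $A$-horizontal translations act trivially on $N_A$. They also act trivially on $\mathcal L|_{N_A}$, by property 3 and the identity $\langle a_i,[a_1,a_2]\rangle=0$. Thus $K_A$-invariance and $Z_A$-invariance agree for forms on $N_A$.

**Lemma 4 (Coulomb slice).** *There are $r\ge2$ and $\varepsilon>0$ such that $S=\{A+a:\ d_A^*a=0,\ \|a\|_{H^r}<\varepsilon\}$ has the following properties.*

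*(a) The map $\mathcal G_P\times_{Z_A}S\to\mathcal A_P$ is a diffeomorphism onto an open set.*

*(b) For $\delta<\varepsilon$, the gauge saturation of $\{A+a\in S:\|a\|_{H^r}\le\delta\}$ is closed.*

*Proof.* Part (a) is the slice theorem for smooth connections [ACM]; see [DK, §4.2] for the Sobolev version.

For (b), suppose $g_i\cdot(A+a_i)\to B$, with $A+a_i$ in the closed $\delta$-ball. The transformation law for connections bounds $g_i$ in $H^{r+1}$. A weak limit $g$ satisfies $g^{-1}\cdot B=A+a$, with $d_A^*a=0$ and $\|a\|_{H^r}\le\delta$. The Coulomb condition is an elliptic equation for $g$, so $g$ is smooth. ∎

We define Sobolev norms using $A$, so $S$ is $K_A$-invariant. Put $Y_A=\mathfrak H\times S\times\mathcal S_P$. A *form on $Y_A$* means a form on the whole bundle $\mathcal V|_{Y_A}$.

By (a), a $K_A$-invariant form on $Y_A$ extends uniquely to a $K_P$-invariant form on the saturation of $Y_A$. By (b), if it is supported in $\|a\|_{H^r}\le\delta$, it then extends smoothly by zero.

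**Lemma 5.** *If $A'=A+a_1dy_1+a_2dy_2$ is flat, with $a_i\in\mathfrak z_A$ small, then $Z_{A'}\subset Z_A$ and $N_{A'}\subset N_A$.*

*Proof.* The first inclusion follows from Lemma 4(a). It remains to show $M^{A'}\subset M^A$.

Embed $M$ equivariantly in an orthogonal representation, and fix $\tau$. On the complexified associated bundle, $\nabla^A_{v_\tau}$ acts on the Fourier mode of frequency $k$ by $2\pi i(\tau k_1+k_2)$. The frequencies lie in finitely many translates of $\mathbb Z^2$. Hence this operator is an isomorphism $H^1\to L^2$ on the orthogonal complement of the parallel sections.

The operator $a(v_\tau)$ is small and preserves both the parallel sections and their complement. So every section killed by $\nabla^A_{v_\tau}+a(v_\tau)$ is $A$-parallel. ∎

The next lemma is the analytic core of the proof.

**Lemma 6.** *A vacuum $b=(\tau_0,A,x_0)$ has arbitrarily small open neighbourhoods $O\subset Y_A$ such that:*

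*(a) every vacuum in $O$ lies in $N_A$;*

*(b) restriction of forms from $O$ to $O\cap N_A$ is surjective, and $\iota_s$ is exact on its kernel.*

*Proof.* **Coordinates.** By Hodge theory, a point of $S$ is $A+a$ with $a=a^0+*d_Au$. Here $a^0$ is parallel, and $u$ lies in the orthogonal complement $W_1$ of $\mathfrak z_A$ in $\Omega^0(\Sigma,\mathrm{ad}P)$.

Identify a neighbourhood of $x_0$ in $M$, equivariantly for $G_{x_0}$, with a ball in $E=T_{x_0}M$. A map near $x_0$ is then $\phi=x+\nu$. Here $x\in E^h$, and $\nu$ lies in the space $W_2$ of smooth $h$-twisted periodic $E$-valued functions orthogonal to $E^h$.

Put $W=W_1\oplus W_2$. We have coordinates $m=(\tau,a^0,x)$ and $w=(u,\nu)\in W$, in which $N_A=\{w=0\}$. Take $O=O_0\times O_1$, with $O_1\subset W$ a convex neighbourhood of $0$. Trivialize $\mathcal L$ on $O$. The bundle $\mathcal V$ is trivial with fibre $V_0\oplus W_{\mathbb C}$, where
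$$V_0=\mathbb C\partial_{\bar\tau}\oplus\mathfrak z_{A,\mathbb C}\,dz\oplus E^h_{\mathbb C}$$
is finite-dimensional. Write $s=(s_0,s_1)$ accordingly.

**Normal form for $s_1$.** Let $\Pi$ be the projection away from parallel sections. Then
$$s_1=\Big(\pm\Delta_Au-\Pi[a_1,a_2],\ \ v_\tau\nu+\Pi\big(a(v_\tau)_M(x+\nu)\big)\Big).$$
This vanishes at $w=0$. Therefore
$$s_1(m,w)=L(m,w)\,w,\qquad L(m,w)=\int_0^1D_ws_1(m,tw)\,dt .$$
We extend $L$ complex-linearly to $W_{\mathbb C}$. It has the triangular form
$$L(u',\nu')=\big(\pm\Delta_Au'+\Pi B_1u',\ \ v_\tau\nu'+\Pi B_2\nu'+\Pi B_3u'\big).$$
Here $B_1$ and $B_3$ are first-order differential operators, and $B_2$ has order zero. Their coefficients are smooth and depend smoothly on $(m,w)$. The coefficients of $B_1$ and $B_2$ vanish at $b$.

On the complements of the parallel sections, $\Delta_A:H^2\to L^2$ and $v_\tau:H^1\to L^2$ are isomorphisms. After shrinking $O$, so are the diagonal entries of $L$. By elliptic regularity, on this same $O$ they are isomorphisms $H^{i+2}\to H^i$ and $H^{i+1}\to H^i$ for every $i\ge0$. Inversion of Banach space operators is smooth, so $L^{-1}$ is a smooth family of operators on $W_{\mathbb C}$.

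In particular, $s_1=0$ forces $w=0$, which proves (a). Changing the trivialization of $\mathcal V$ by $1\oplus L^{-1}$, we may now assume $s=(s_0,w)$.

**A contracting homotopy.** Restriction is surjective, since forms can be pulled back along the projections onto $O_0$ and $V_0$. Let $J$ be its kernel.

Regard a form as a differential form in $w$ with values in $\bigwedge V_0^*$ and with parameter $m$. Then $\iota_s=\iota_{s_0}+\iota_w$, where $\iota_w$ is contraction with the Euler vector field. Let $d_W$ be the exterior derivative in $w$, let $\lambda_t(w)=tw$, and put
$$If=\int_0^1\lambda_t^*(d_Wf)\,\frac{dt}t .$$
Since $d_Wf$ has positive degree in the $W$-directions, the integrand is smooth at $t=0$ and $If\in J$. Cartan's formula gives $(\iota_wI+I\iota_w)f=f-\lambda_0^*f$, and $\lambda_0^*f=0$ for $f\in J$. Thus on $J$,
$$\iota_sI+I\iota_s=1+R,\qquad R=\iota_{s_0}I+I\iota_{s_0}.$$
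This identity shows that $R$ commutes with $\iota_s$. Also $R$ lowers the degree in $\bigwedge V_0^*$, so it is nilpotent. Hence $I(1+R)^{-1}$ is a contracting homotopy for $(J,\iota_s)$. ∎

## 4. The elliptic cohomology sheaf and a soft resolution

Define a complex of sheaves $\mathcal D$ on $\mathfrak H\times\Lambda$ as follows. A section over an open set assigns a germ $f_b$ to each vacuum $b=(\tau,A,x)$ whose class lies in that set. It is a germ along the orbit $Z_Ab$ of a $Z_A$-invariant form on $N_A$, with coefficients in $\mathbb C[\beta^{\pm1}]$. We require:

1. The assignment commutes with gauge transformations.
2. Each $f_b$ has a representative whose restriction to $N_{A'}$ represents $f_{b'}$, for all vacua $b'=(\tau',A',x')\in N_A$ near $Z_Ab$.

Condition 2 makes sense by Lemma 5. The differential is $Q$, and symmetries make $\mathcal D$ a $\Gamma$-equivariant complex.

By Lemmas 4(a) and 6(a), every class near $[b]$ is represented by a vacuum in $N_A$ near $Z_Ab$, uniquely up to $Z_A$. So the stalk of $\mathcal D$ at $[b]$ consists of all invariant germs along $Z_Ab$.

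Let $\mathcal E\subset\mathcal D$ be the subcomplex of germs that have Dolbeault degree zero and are holomorphic in $(\tau,\zeta)$. Its differential is the Cartan differential $d-\beta^{-1}\iota_{\zeta_M}$.

Consider the proper projection $\pi:\mathfrak H\times\Lambda\to\mathfrak H\times R(G)$. The stalk of $\pi_*\mathcal E$ at $(\tau,h)$ consists of invariant holomorphic germs at $(\tau,0)\in\mathfrak H\times\mathfrak z_{A,\mathbb C}$ with values in $\Omega^\bullet(M^h)[\beta^{\pm1}]\otimes\mathcal L$. Conditions 1 and 2 are the invariance and analyticity conditions of [BET1]. Thus $\pi_*\mathcal E$ is their de Rham model, twisted by $\mathcal L$, with $\pi_0G$-invariants taken and with our convention at the cusp. For finite $G$ it is the $G$-invariant part of the sheaf in [BE1, §3.3].

The group $\Gamma$ acts properly with finite stabilizers, so the invariant direct image $(-)^\Gamma$ is exact. The derived global sections are therefore
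$$\mathrm{Ell}_G^{n+\alpha}(M)=\mathbb H^n\big((\mathfrak H\times R(G))/\Gamma;\ (\pi_*\mathcal E)^\Gamma\big).$$

Let $D^\bullet$ be the complex of $\Gamma$-invariant global sections of $\mathcal D$.

**Lemma 7.** *The inclusions $\mathcal E\to\mathcal D$ and $\pi_*\mathcal E\to\pi_*\mathcal D$ are quasi-isomorphisms. Consequently*
$$\mathrm{Ell}_G^{n+\alpha}(M)\cong H^n(D^\bullet)\cong\mathbb H^n\big((\mathfrak H\times\Lambda)/\Gamma;\ \mathcal E^\Gamma\big).$$

*Proof.* In both cases a stalk consists of invariant germs along $\{(\tau,0)\}\times X$, where $X$ is a $Z_A$-orbit or all of $M^A$. We show that the quotient by the holomorphic germs is acyclic.

Dolbeault degree is bounded, and $Q$ is $\bar\partial$ plus terms that do not raise it. Suppose $Qf$ is holomorphic, and let $f^q$ be the component of $f$ of highest Dolbeault degree. Then $\bar\partial f^q=0$.

If $q>0$, the Dolbeault lemma with smooth parameters gives $f^q=\bar\partial g$. Averaging over $Z_A$ makes $g$ invariant. Replacing $f$ by $f-Qg$ lowers $q$. When $q=0$, the germ $f$ is holomorphic. This proves the first assertion.

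Multiplication by invariant smooth bump functions, such as those constructed in the next proof, shows that $\mathcal D^\Gamma$ consists of soft sheaves. The same holds for its proper direct image. The spaces are locally compact and finite-dimensional, so global sections of these complexes compute hypercohomology even though the complexes are unbounded. ∎

## 5. Localization and the proof of Theorem A

Restriction to the manifolds $N_A$ defines a chain map $\mathrm{res}:C^\bullet\to D^\bullet$ that preserves form degree.

**Proposition 8.** *The map $\mathrm{res}$ is surjective, and its kernel is acyclic.*

*Proof.* By Lemma 3, it suffices to prove two statements in each form degree and weight.

(i) Every section of $\mathcal D$ is the restriction of a form.

(ii) If $\mathrm{res}f=0$ and $\iota_sf=0$, then $f=\iota_sg$ with $\mathrm{res}\,g=0$.

**Removing $\Gamma$.** Choose a smooth function $\sigma$ on $\mathfrak H$ such that $\sum_\gamma\gamma^*\sigma=1$ is a locally finite sum. The operator $g\mapsto\sum_\gamma\gamma^*(\sigma g)$, with $\gamma^*\beta=\beta/j$, sends $K_P$-invariant forms to fully invariant ones. It fixes fully invariant forms, and it commutes with $\mathrm{res}$ and $\beta^{-1}\iota_s$. So it is enough to prove (i) and (ii) for $K_P$-invariant forms, one $P$ at a time.

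**Cutoff functions.** For a vacuum $b$, take a small $O$ as in Lemma 6. Choose a smooth function $\chi\ge0$ on $Y_A$, positive at $b$, with support in $O\cap\{\|a\|_{H^r}\le\delta\}$. A suitable function of a squared Sobolev distance will do, after embedding $M$ in a representation.

For a form $g$ on $O$, let $\{\chi g\}$ be the $K_P$-invariant form obtained by averaging $\chi g$ over $K_A$ and extending it as after Lemma 4. Define the function $\{\chi\}$ in the same way. This operation commutes with $\iota_s$. By Lemma 6(a), every vacuum in the support of $\{\chi g\}$ is gauge equivalent to one in $O\cap N_A$. By Lemma 5, $\mathrm{res}\{\chi g\}$ is therefore determined by $\chi g|_{O\cap N_A}$.

Since $\Lambda$ is compact, we can choose such data $(b_i,O_i,\chi_i)$ so that the supports are locally finite over $\mathfrak H$ and
$$\kappa=\sum_i\{\chi_i\}>1\quad\text{on all vacua.}$$
Choose a smooth function $\vartheta$ with $t\vartheta(t)=1$ for $t\ge1$, and put $e=\vartheta(\kappa)$. Then $e\kappa=1$ on an invariant neighbourhood of the vacua.

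**Proof of (i).** Given a section $(f_b)$, choose the $O_i$ so small that $f_{b_i}$ has a representative satisfying condition 2 on $Z_{A_i}(O_i\cap N_{A_i})$. Extend it to a form $f_i$ on $O_i$ by Lemma 6(b). Since the representative is $K_{A_i}$-invariant,
$$\mathrm{res}\{\chi_if_i\}=\{\chi_i\}\cdot(f_b).$$
Hence $e\sum_i\{\chi_if_i\}$ restricts to $(f_b)$.

**Proof of (ii).** Choose the $O_i$ so small that $f$ restricts to zero on $O_i\cap N_{A_i}$. By Lemma 6(b), $f|_{O_i}=\iota_sg_i$ for a form $g_i$ that restricts to zero there. Then $g'=e\sum_i\{\chi_ig_i\}$ satisfies
$$\mathrm{res}\,g'=0,\qquad \iota_sg'=e\kappa f.$$

It remains to treat $(1-e\kappa)f$, which vanishes near the vacua. Invariant metrics on $\mathfrak g$ and $M$ give a $K_P$-invariant Hermitian $L^2$ metric on $\mathcal V$. Away from the vacua, $\theta(X)=(X,s)/(s,s)$ is a smooth invariant scalar one-form with $\iota_s\theta=1$. So
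$$g=g'+\theta\wedge(1-e\kappa)f$$
is smooth everywhere, and it satisfies $\iota_sg=f$ and $\mathrm{res}\,g=0$. ∎

**Proof of Theorem A.** Lemma 2, Proposition 8 and Lemma 7 give
$$Z_G^{n+\alpha}(M)/\text{concordance}=H^n(C^\bullet)\cong H^n(D^\bullet)\cong\mathrm{Ell}_G^{n+\alpha}(M).$$
These maps are induced by restriction and inclusion, so they are natural in $M$.

Now take a closed invariant global section of $\mathcal E$, and lift it to $f\in C^n$. Then $Qf$ is a cocycle in the kernel of $\mathrm{res}$. So $Qf=Qg$ with $\mathrm{res}\,g=0$, and $f-g$ is a supersymmetric extension. ∎

## 6. Proof of Theorem B

We begin with a description of $R(H)$ of the kind given in [BFM]. We include a proof because $H$ may be disconnected.

**Lemma 9.** *Let $H$ be a compact Lie group and $c$ a component of $R(H)$. There are a homomorphism $h:\mathbb Z^2\to H$ with finite image, a maximal torus $T_c$ of its centralizer, and a finite group $W_c$ of affine transformations of $T_c^2$, such that $t\mapsto[ht]$ identifies $T_c^2/W_c$ with $c$.*

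*Proof.* Take any $[h]\in c$ and a maximal torus $T$ of its centralizer $Z(h)$. The closed subgroup generated by $h$ and $T$ is abelian with identity component $T$, so it is the product of $T$ and a finite group. We may therefore multiply $h$ by an element of $T^2$ to make its image finite.

A torus containing $T$ that centralizes $ht$ also centralizes $h$. So $T$ is maximal in $Z(ht)$ for all $t\in T^2$.

By Lemma 6(a) for a point, the classes near $[ht]$ have the form $[ht\,e^{X}]$, with $X$ a small commuting pair in $\mathrm{Lie}\,Z(ht)$. Such a pair can be conjugated into $\mathfrak t^2$ by $Z(ht)$. Hence $T^2\to R(H)$ is open. Its image is compact and connected, so it equals $c$.

By conjugacy of maximal tori, the fibres are the orbits of
$$N=\{g\in N_H(T):\ ghg^{-1}\in hT^2\}.$$
If $\xi\in\mathrm{Lie}\,N$, then $(\mathrm{Ad}\,h_i^{-1}-1)\xi\in\mathfrak t$ for $i=1,2$. The image of $\mathrm{Ad}\,h_i^{-1}-1$ is orthogonal to its kernel, which contains $\mathfrak t$. So $\xi$ centralizes $h$. It also normalizes $\mathfrak t$, so $\xi\in\mathfrak t$. Thus $W_c=N/T$ is finite. ∎

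We keep the group $W_c=N/T$ even if it does not act faithfully on $T_c^2$, since it also acts on $\mathcal L$.

Now let $\alpha$ be torsion. Then $\mathcal L$ is flat and $\mu=0$. In a parallel trivialization over $N_A$, the group $Z_A$ acts on $\mathcal L$ by a character of $\pi_0Z_A$.

The invariant parallel germs of $0$-forms define a sheaf $\mathbb C_\alpha$ on $\Lambda$. There is a $\Gamma$-equivariant map of complexes, with zero differential on the source,
$$\upsilon:\ (\mathcal O_{\mathfrak H}\boxtimes\mathbb C_\alpha)[\beta^{\pm1}]\longrightarrow\mathcal E .$$

Let $\varpi:\Lambda\to M/G$ be the projection; we use the same letter for its product with $\mathfrak H$. Its fibre over $Gx$ is $R(G_x)$. We compare the Leray spectral sequences of the two sides of $\upsilon$.

**Step 1: the complex on a fibre.** Put $H=G_x$. At a point $(\tau,h,x)$, write $Z$ and $Z'$ for the centralizers of $h$ in $G$ and in $H$.

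Contract a tubular neighbourhood of the orbit $Z/Z'\subset M^h$ equivariantly. The usual homotopy operator anticommutes with $\iota_{\zeta_M}$, so the stalk of $\mathcal E$ is quasi-isomorphic to
$$\Big(\mathcal O_{(\tau,0)}(\mathfrak H\times\mathfrak z_{\mathbb C};\mathcal L)\otimes\textstyle\bigwedge(\mathfrak z/\mathfrak z')_{\mathbb C}^*\Big)^{Z'}[\beta^{\pm1}].$$
Here $\iota_{\zeta_M}$ is the Koszul differential of the subspace $\mathfrak z'_{\mathbb C}\subset\mathfrak z_{\mathbb C}$. By Lemma 3, restriction to
$$\mathcal O_{(\tau,0)}(\mathfrak H\times\mathfrak z'_{\mathbb C};\mathcal L)^{Z'}[\beta^{\pm1}]$$
is a quasi-isomorphism.

Let $T$ be a maximal torus of $Z'$. Chevalley's restriction theorem identifies these germs with the $N_{Z'}(T)$-invariant germs on $\mathfrak H\times\mathfrak t_{\mathbb C}$. The theorem applies to holomorphic germs because Weyl-invariant germs are holomorphic functions of the basic invariant polynomials. Disconnected groups are covered because $Z'=Z'_0N_{Z'}(T)$ and $Z'_0$ acts trivially in the parallel trivialization of $\mathcal L$.

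These restriction maps are compatible as $(\tau,h)$ varies. So over a component $c\subset R(H)$, the complex $\mathcal E$ is quasi-isomorphic to the $W_c$-invariant direct image of $\mathcal O(\mathcal L)[\beta^{\pm1}]$ from the family of complex tori $\mathfrak H\times T_c^2$. Likewise, $\mathbb C_\alpha$ restricts to the invariant direct image of the sheaf of parallel sections.

**Step 2: the cohomology of a fibre.** Let $U=\mathbb C^2$ be the standard representation of $\Gamma$. Let $\omega$ be the equivariant line bundle on $\mathfrak H$ whose invariant sections have weight one. The subbundle $\mathbb Cv_\tau\subset U\otimes\mathcal O_{\mathfrak H}$ is $\omega$, and the quotient is $\omega^{-1}$.

If the unitary flat line $\mathcal L$ is nontrivial on $T_c^2$, both its local system cohomology and its coherent cohomology vanish, and $\ell_c=0$. Otherwise we use Hodge theory on a complex torus. We have $H^1(T_c^2;\mathbb C)=\mathfrak t_{c,\mathbb C}^*\otimes U$, and the holomorphic one-forms are $\mathfrak t_{c,\mathbb C}^*\otimes v_\tau$. In both cases, $\upsilon$ induces in fibrewise degree $q$ the $W_c$-invariant part of the natural surjection
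$$\textstyle\bigwedge^q(\mathfrak t_{c,\mathbb C}^*\otimes U)\otimes\ell_c\otimes\mathcal O_{\mathfrak H}\ \longrightarrow\ \bigwedge^q\mathfrak t_{c,\mathbb C}^*\otimes\ell_c\otimes\omega^{-q}.\tag{1}$$

As an $SL_2(\mathbb C)$-module, $\bigwedge^q(\mathfrak t^*\otimes U)$ is a sum of modules $\mathrm{Sym}^iU$ with $i\le q$. Its $\mathrm{Sym}^qU$-isotypic part is $\bigwedge^q\mathfrak t^*\otimes\mathrm{Sym}^qU$, as one sees from the vectors of weight $q$. The map (1) is the projection onto this part, followed by $\mathrm{Sym}^qU\otimes\mathcal O_{\mathfrak H}\to\omega^{-q}$.

There are finitely many isotropy types, each with finitely many components $c$. Choose an integer $N$ divisible by the orders of the images of all the corresponding $h$ in Lemma 9. The principal congruence subgroup $\Gamma(N)$ fixes these $h$ and acts linearly on each $T_c^2$. It acts on each $\ell_c$ by a character of finite order, because a power of $\mathcal L$ is equivariantly trivial. Choose a finite-index normal subgroup $\Gamma'\subset\Gamma$ that lies in $\Gamma(N)$ and acts trivially on all the $\ell_c$.

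Define
$$\mathcal H^q=R^q\varpi_*\mathbb C_\alpha,\qquad\mathcal C^q=\mathrm{Hom}_{\Gamma'}(\mathrm{Sym}^qU,\mathcal H^q).$$
Since $\Gamma'$ is Zariski dense in $SL_2(\mathbb C)$, the modules $\mathrm{Sym}^iU$ remain irreducible and distinct. The group algebra of $\Gamma'$ acts on every stalk of $\mathcal H^q$, hence on $\mathcal H^q$ itself, through $\prod_{i\le q}\mathrm{End}(\mathrm{Sym}^iU)$. So $\mathcal H^q$ splits into isotypic subsheaves.

It follows that $\mathcal C^q$ has the stalks stated in Theorem B, and $\Gamma$ acts on it through $\Gamma/\Gamma'$. It is locally constant on the orbit-type strata. Its cohomology is finite-dimensional, since $M/G$ has a finite triangulation compatible with the strata [Il].

By (1) and proper base change, $\upsilon$ induces equivariant isomorphisms
$$R^t\varpi_*\mathcal E\cong\bigoplus_{q-2i=t}\omega^{i-q}\boxtimes\mathcal C^q,\tag{2}$$
where $i$ is the exponent of $\beta$.

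**Step 3: degeneration.** The spectral sequence
$$E_2^{p,q}=H^p(M/G;\mathcal H^q)\Rightarrow H^{p+q}(\Lambda;\mathbb C_\alpha)\tag{3}$$
is $\Gamma'$-equivariant. Its differentials lower $q$, and no row below the $q$-th contains $\mathrm{Sym}^qU$. So the summand $H^p(M/G;\mathcal C^q)\otimes\mathrm{Sym}^qU$ of $E_2^{p,q}$ consists of permanent cycles.

Let $\mathrm{pr}:\mathfrak H\times\Lambda\to\mathfrak H$ be the projection. By (2), the images of these cycles under $\upsilon$ generate, over $\mathcal O_{\mathfrak H}[\beta^{\pm1}]$, the whole $E_2$-page of the Leray spectral sequence for $R\,\mathrm{pr}_*\mathcal E$. That spectral sequence therefore degenerates.

Hence $R^n\mathrm{pr}_*\mathcal E$ is a $\Gamma$-equivariant vector bundle on $\mathfrak H$. It has a finite filtration whose associated graded is
$$\bigoplus_{p+q\equiv n\ (2)}H^p(M/G;\mathcal C^q)\otimes\omega^{(p-q-n)/2}.$$

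The invariant direct image of an equivariant vector bundle is coherent on the Stein space $\mathfrak H/\Gamma$, so it has no higher cohomology. By Lemma 7, $\mathrm{Ell}_G^{n+\alpha}(M)$ is therefore the space of invariant sections of $R^n\mathrm{pr}_*\mathcal E$. For the same reason, taking invariant sections is exact on the filtration. This proves Theorem B. ∎

For $\alpha=0$, the answer can be read from the ordinary cohomology of $\Lambda$.

**Corollary 10.** *Let $\alpha=0$, choose $m>1$ with $m\equiv1\pmod N$, and put $\Psi(h,x)=(h^m,x)$. Then*
$$H^p(M/G;\mathcal C^q)\cong\mathrm{Hom}_{\Gamma'}\big(\mathrm{Sym}^qU,\ H^{p+q}(\Lambda;\mathbb C)^{\Psi^*=m^q}\big).$$

*Proof.* The map $\Psi$ lies over $M/G$ and acts on each $T_c^2$ by $t\mapsto t^m$. So it acts on row $q$ of (3) by $m^q$. Hence (3) degenerates, and the eigenspaces of $\Psi^*$ split its filtration. ∎

## 7. Why holomorphic cocycles do not suffice

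For finite $G$, the holomorphic sections on inertia fields in [BE1, §7.2] are exactly the closed invariant global sections of $\mathcal E$. Theorem A extends each of them to the full space of fields.

For groups of positive dimension, such cocycles can miss classes. Take $G=U(1)$, $M=\mathrm{pt}$ and $\alpha=0$. Then $\mathcal C^0=\mathcal C^1=\mathbb C$, and Theorem B gives
$$\mathrm{Ell}^{-2w}_{U(1)}(\mathrm{pt})\cong\mathrm{MF}_w(\mathbb C),\qquad\mathrm{Ell}^{-2w-1}_{U(1)}(\mathrm{pt})\cong\mathrm{MF}_w(\mathbb C).$$
This matches the splitting $\mathrm{TMF}^{U(1)}\simeq\mathrm{TMF}\oplus\Sigma\,\mathrm{TMF}$ of Gepner–Meier [GM]. Here $\mathcal E$ is concentrated in even degrees, so no nonzero odd class has a holomorphic representative.

The missing generator has a simple supersymmetric representative, the gaugino zero mode. Define a one-form by $f(\partial_{\bar\tau})=0$ and $f(\eta\,dz)=\int_\Sigma\eta$ on the trivial bundle, and by zero on the other bundles. It has weight one and is $d_{\mathcal V}$-closed, and $\iota_sf=-\int_\Sigma F_A=0$. So $\beta f\in Z^{-1}_{U(1)}(\mathrm{pt})$. On each dual elliptic curve, $f$ restricts to a nonzero multiple of $d\bar\zeta$, which generates $H^1(\mathcal O)$.
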